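\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Picard lattices and maximal complex multiplication]{The Picard lattices of $K3$ surfaces with maximal complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex projective $K3$ surface has maximal complex multiplication when its transcendental lattice is a module of rank one over the ring of integers of a CM field, acting by Hodge endomorphisms.

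Which lattices are the Picard lattices, or the transcendental lattices, of such surfaces? We give a complete answer in terms of Jordan decompositions. We also show that if a Picard lattice occurs at all, then it occurs on a dense subset of the corresponding period domain. Both results follow from a local-global principle for ideal lattices of CM fields, which holds for definite lattices as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective $K3$ surface, with Picard lattice $S_X$ and transcendental lattice $T_X$. One says that $X$ has {\it maximal complex multiplication} if ${\rm End}_{\rm Hdg}(T_X)$ is the ring of integers $O_E$ of a CM field $E$ whose degree is the rank of $T_X$. The arithmetic of these surfaces was developed by Valloni \cite{V}. In \cite{B24}, Bayer-Fluckiger asks:

\medskip
{\bf Question 1.} Which lattices are the Picard lattices, and which are the transcendental lattices, of $K3$ surfaces with maximal complex multiplication?

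\medskip
For a fixed field $E$, she describes the discriminant modules, and she studies the Picard lattices that are unimodular or of rank $2$, assuming that no dyadic place ramifies in $E$ over its real subfield. If one does not ask for the maximal order, the question concerns only rational quadratic forms; see Taelman \cite{T} and Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS}.

\medskip
We answer Question 1 in every rank, with no restriction at the prime $2$. Let $L$ be a lattice, and let $\bigoplus_j M_j(p^j)$ be a Jordan decomposition of $L \otimes \Z_p$, the $M_j$ being unimodular. A {\it compartment} is the sum of the $M_j(p^j)$ over a maximal interval of indices on which $M_j$ is non-zero (if $p \neq 2$), or on which $M_j$ is an odd lattice (if $p = 2$). We call $L$ {\it admissible} if

\medskip
(a) at every prime, all the compartments have even rank;

(b) at the prime $2$, no compartment has the form $\langle 2^j u, 2^j v \rangle$ with $uv \equiv -1 \pmod 4$.

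\medskip
Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$. The following two theorems are proved in \S \ref{K3}.

\medskip
\noindent
{\bf Theorem 1.} {\it Let $S$ be a primitive sublattice of $\Lambda$ of signature $(1,\rho-1)$, and let $T$ be its orthogonal complement. The following are equivalent:

{\rm (i)} $S$ is the Picard lattice of a $K3$ surface with maximal complex multiplication.

{\rm (ii)} $T$ is the transcendental lattice of such a surface.

{\rm (iii)} $S$ is admissible.

{\rm (iv)} $T$ is admissible.}

\medskip
{\bf Example 1.} For $\rho = 2$ we obtain exactly the lattices $S_0(N)$, where $N \geqslant 1$ and $S_0$ is an even lattice such that $-\det(S_0)$ is $1$ or the discriminant of a real quadratic field (Corollary \ref{rank two K3}). Thus $\langle 2,-2 \rangle$ does not occur. Neither does $U \oplus A_8(-1)$, where $U$ is the hyperbolic plane, since (a) fails at $3$. On the other hand, every $S$ of even rank whose discriminant group has odd squarefree exponent occurs.

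\medskip
The surfaces with complex multiplication are dense in any period domain that contains one of them, because rational isometries preserve this property. They do not preserve maximality of the order. The density statement nevertheless remains true.

\medskip
\noindent
{\bf Theorem 2.} {\it Suppose that $S$ is admissible and that $\rho \leqslant 18$. Then the periods of the $K3$ surfaces with maximal complex multiplication and Picard lattice $S$ are dense in the period domain of $T$, for the complex topology.}

\medskip
In particular, the surfaces with maximal complex multiplication by fields of degree $20$ are dense in the moduli space of polarized $K3$ surfaces of any given degree (Corollary \ref{polarized}).

\medskip
An {\it $O_E$-lattice}, or ideal lattice, is a fractional $O_E$-ideal with an integral form $\Tr_{E/\Q}(\alpha v \overline w)$, where $\overline \alpha = \alpha$. Question 1 is the case of signature $(2,2n-2)$ of a more general one.

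\medskip
{\bf Question 2.} Which lattices are $O_E$-lattices for some CM field $E$?

\medskip
Many classical lattices have been realized over cyclotomic fields, and the possible determinants and signatures for a given field are known; see \cite{BM} and \cite{B99}. Jordan decompositions of ideal lattices of a given CM field are computed by Mureau \cite{Mu}. Kr\"uskemper \cite{Kr} realized arbitrary lattices as trace forms for the trivial involution, over orders that need not be maximal. We prove the following in \S \ref{principle}.

\medskip
\noindent
{\bf Theorem 3.} {\it A lattice $L$ is an $O_E$-lattice for some CM field $E$ if and only if it is admissible and its signature has the form $(2r,2s)$. If this holds and ${\rm rank}(L) \geqslant 4$, then there are infinitely many CM fields $E$ such that every lattice in the genus of $L$ is an $O_E$-lattice.}

\medskip
{\bf Example 2.} Every positive definite unimodular lattice of even rank is an $O_E$-lattice for some CM field $E$. For each $k$, a single field serves for all the even unimodular lattices of rank $8k$, for instance for the $24$ Niemeier lattices. The root lattice $A_{2n}$ is an $O_E$-lattice for some CM field if and only if $2n+1$ is squarefree.

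\medskip
The local problem is solved in \S \ref{admissible} and \S \ref{local}. It is then not hard to find an ideal lattice somewhere in the genus of $L$. The difficulty is to prescribe its isometry class when $L$ is definite, and the position of its period when $L$ has signature $(2,2n-2)$. We do this by counting skew endomorphisms in two ways. In \S \ref{inequality} and \S \ref{sieve} we produce a large family of CM fields whose discriminants are as large as possible. By the Brauer--Siegel theorem each of them has many ideal lattices in the genus (\S \ref{genus}). If these lattices avoided a given open set, so would all their neighbours along eigenlines, and the large sieve shows that there are too many of them for this to happen (\S \ref{neighbours} and \S \ref{principle}). The fields are produced by the argument and cannot be chosen in advance.

\medskip
Playing a class number against a walk by neighbours is an idea of Linnik; see \cite{EMV}. The sieve of \S \ref{sieve} follows the strategy of Bhargava, Shankar and Wang \cite{BSW}. Oller \cite{Ol} carried out that strategy for the split groups of type $D_n$. We need the quasi-split ones, and we give a direct proof.

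\section{Admissible lattices}\label{admissible}

A {\it lattice} over $\Z$ or $\Z_p$ is a free module of finite rank with a symmetric bilinear form $q$ of non-zero determinant, taking values in the base ring. It is {\it even} if every $q(v,v)$ is divisible by $2$, and {\it odd} otherwise; the zero lattice is even. We write $M(c)$ for $M$ with the form $cq$, and $\oplus$ for orthogonal sums. If $L$ is a lattice over $\Z$, set $L_p = L \otimes \Z_p$.

\begin{defn} A $\Z_p$-lattice $M = \bigoplus M_j(p^j)$ is {\it admissible} if its compartments satisfy conditions (a) and (b) of the introduction. A $\Z$-lattice $L$ is admissible if every $L_p$ is.
\end{defn}

For $p = 2$, compartments were introduced by Conway and Sloane \cite[Chapter 15]{CS}. An admissible lattice has even rank. If $d_1 \mid d_2 \mid \dots \mid d_{2n}$ are the elementary divisors of a Gram matrix of $L$ and $p \neq 2$, then $L_p$ is admissible if and only if no quotient $d_{2i}/d_{2i-1}$ is divisible by $p^2$.

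\begin{lemma} Admissibility does not depend on the Jordan decomposition.
\end{lemma}

\pf The ranks and parities of the $M_j$ are invariants \cite[91:9]{OM}, so only (b) is in question. Let $p = 2$, and suppose that $M_j$ or $M_{j+1}$ is even. It suffices to show that the determinant of $A = \bigoplus_{i \leqslant j} M_i(2^i)$ is well defined up to a factor $\equiv 1 \pmod 4$; we then apply this at both ends of the compartment.

Let $A'$ be the corresponding part of a second decomposition. Let $G$, $G'$ be Gram matrices of $A$, $A'$, and let $P$ be the matrix of the orthogonal projection $A' \to A$. Then $G' = P^t G P + 2^{j+1}K$, where $K$ is integral and symmetric, with even diagonal if $M_{j+1}$ is even. The matrix $G_0 = 2^j G'^{-1}$ is integral and symmetric, with even diagonal if $M_j$ is even. In both cases ${\rm tr}(G_0K)$ is even, and so
$$\det(P)^2 \det(G)/\det(G') = \det(1 - 2G_0K) \equiv 1 \pmod 4.$$
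As $\det(G)/\det(G')$ is a unit, so is $\det(P)$, and the lemma follows.

\section{$O_E$-lattices over $\Z_p$}\label{local}

Let $k$ be $\Q$ or $\Q_p$, let $F$ be an \'etale $k$-algebra, and let $E = F[\sqrt \theta]$ with $\theta \in F^{\times}$, equipped with the involution $\sqrt\theta \mapsto -\sqrt\theta$. Let $O_E$ be the maximal order and $D_E$ the different. For a fractional ideal $I$ and $\alpha \in F^{\times}$, we write $(I,\alpha)$ for $I$ with the form $\Tr_{E/k}(\alpha v \overline w)$, and we call it an $O_E$-lattice when this form is integral. Its dual is $\mathcal D^{-1} I$, where $\mathcal D = \alpha I \overline I D_E$ is the {\it discriminant ideal}. Its determinant is ${\rm N}_{F/k}(-\theta)$ modulo squares. A lattice of rank $[E:k]$ is an $O_E$-lattice if and only if $O_E$ acts faithfully on it with $q(ev,w) = q(v,\overline e w)$.

\begin{theo}\label{local theorem} A $\Z_p$-lattice $M$ is an $O_E$-lattice for some $E$ as above if and only if it is admissible.
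\end{theo}

\begin{lemma}\label{block} Let $k = \Q_p$, suppose that $F$ is a field, and let $P$ be an $O_E$-lattice. Then $P = P'(p^j) \oplus P''(p^{j+1})$ for some $j$, with $P'$ and $P''$ unimodular. If $p = 2$ and exactly one of $P'$, $P''$ is odd, then the odd one has strictly larger rank.
\end{lemma}

\pf The ideals of $O_E$ that are stable by the involution and of finite index are totally ordered by inclusion. Among them are $\mathcal D$, $D_{E/F}$ and the $p^jO_E$. After rescaling we may therefore assume that $pO_E \subset \mathcal D \subset O_E$, which gives $P = P' \oplus P''(p)$.

Let $p = 2$. The norms of the elements of $O_E$ span $O_F$ over $\Z_2$. Indeed, they include all units if $E/F$ is split or unramified; in the ramified case their span is a ring containing a uniformizer and the roots of unity of odd order. Since $q(v,v) = 2\Tr_{F/k}(\alpha v \overline v)$, the lattice $(O_E,\alpha)$ is even if and only if $\alpha \in D_F^{-1}$. So $P'$ is even if and only if $\mathcal D \subset D_{E/F}$. The dual of $P$, scaled by $2$, is $P'' \oplus P'(2)$ and has discriminant ideal $2\mathcal D^{-1}$. So $P''$ is even if and only if $2\mathcal D^{-1} \subset D_{E/F}$. The indices of $\mathcal D$ and $2\mathcal D^{-1}$ in $O_E$ are $2^{{\rm rank}(P'')}$ and $2^{{\rm rank}(P')}$, and the last assertion follows.

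\medskip
\noindent
{\bf Proof of Theorem \ref{local theorem}.} Suppose that $M$ is an $O_E$-lattice. The idempotents of $F$ split $M$ into lattices $P$ as in Lemma \ref{block}, and this gives a Jordan decomposition of $M$. The ranks of $P'$ and $P''$ have the same parity. If they are odd, then $P'$ and $P''$ are non-zero, and are odd lattices when $p = 2$, so $P$ lies in a single compartment. In all cases $P$ contributes an even rank to each compartment. This proves (a).

Now let $p = 2$, and suppose that $M_j(2^j)$ is a compartment, with $M_j = \langle u,v \rangle$. It is a constituent of a single $P$. The other constituent of $P$ is even, being a summand of $M_{j \pm 1}$. By Lemma \ref{block} its rank is $< 2$, so it is zero. Hence $\langle u,v \rangle$ is an odd lattice over the maximal order of $\Q_2[\sqrt{-uv}]$. By the criterion in the proof of the lemma this algebra is ramified, so $uv \equiv 1 \pmod 4$. This proves (b).

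\medskip
For the converse, note that the class of $O_E$-lattices, with $E$ varying, is closed under orthogonal sums and scaling. Call $\langle a, aw \rangle$ a {\it good pair} if $w$ has valuation $1$, or if $w$ is a unit, with $w \equiv 1 \pmod 4$ when $p = 2$. Then $\Z_p[\sqrt{-w}]$ is a maximal order $O_E$, and the pair is $(O_E,a/2)$.

Every compartment is diagonalizable. Order its diagonal entries by valuation and group them in consecutive pairs; this is possible by (a). The valuations in each pair differ by at most $1$. If $p \neq 2$, all these pairs are good and we are done.

Let $p = 2$. The even $M_j$ are sums of even unimodular planes, and these are the lattices $(O_E,1)$ with $E$ quadratic, split or unramified. It remains to treat one compartment.

Suppose first that it involves at least two valuations. We may assume that some pair has entries of different valuations, for otherwise we exchange entries between two pairs of adjacent valuations. If $a$ and $b$ are entries such that $b/a$ has valuation $1$, then $\langle a,b \rangle \simeq \langle a\gamma, b/\gamma \rangle$ with $\gamma = 1 + b/a \equiv -1 \pmod 4$. The graph joining the entries of adjacent valuations is connected. Hence we can change modulo $4$ the unit parts of any set of entries of even cardinality, leaving the others unchanged. We use this to make all the pairs with equal valuations good, correcting the parity with an entry of a pair with different valuations.

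Suppose finally that the compartment involves one valuation, which we may take to be $0$. Among three units, two are congruent modulo $4$ and form a good pair. If the determinant $\delta$ is $\equiv 1 \pmod 4$, the whole compartment is thus a sum of good pairs. Otherwise its rank is at least $4$ by (b), and we are reduced to an odd unimodular lattice of rank $4$ with determinant $\delta \equiv -1 \pmod 4$. Let $F/\Q_2$ be the unramified quadratic extension, let $\theta \in O_F^{\times}$ have norm $\delta$, and set $E = F(\sqrt\theta)$. As $\theta$ is not a square modulo $4$, we have $O_E = O_F[\sqrt \theta]$. The two lattices $(O_E,\pm 1/2)$ are odd and unimodular, of determinant $\delta$, and their Hasse invariants differ by $(-1,\delta)_2 = -1$. Odd unimodular $\Z_2$-lattices are classified by rank, determinant and Hasse invariant \cite[93:16]{OM}, so one of the two is the given lattice.

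\begin{coro}\label{rank two} A $\Z$-lattice $L$ of rank $2$ is admissible if and only if it is an $O_E$-lattice for the quadratic algebra $E = \Q[\sqrt{-\det L}]$.
\end{coro}

\pf Over $\Q$ and over each $\Q_p$, the only quadratic algebra that can act is the one generated by the skew endomorphisms. Its maximal order preserves $L$ if and only if it preserves every $L_p$.

\section{An inequality}\label{inequality}

The lemma of this section controls the cusp in the count of \S \ref{sieve}. Let $n \geqslant 3$, and write $w^+ = \max(w,0)$.

\begin{notation} Call $t \in \R^n$ a {\it shape} if $t_1 \geqslant \dots \geqslant t_n$ and $t_{n+1-i} = -t_i$ for all $i$. For shapes $t$ and $u$, set
$$\varrho(t) = \sum_{i<j} (t_i+t_j)^+, \qquad \varphi(t,u) = \varrho(t) + \varrho(u) - \sum_{i,j} (t_i+u_j-1)^+.$$
\end{notation}

\begin{lemma}\label{shapes} Let $t$ and $u$ be shapes, not both zero, such that

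{\rm (i)} $|t_i - u_i| \leqslant 1$ for all $i$;

{\rm (ii)} $\min(t_d - u_{d+1}, u_d - t_{d+1}) \leqslant 1$ for $1 \leqslant d < n$;

{\rm (iii)} $t_1 \leqslant n-2$ and $u_1 \leqslant n-2$.

\noindent Then $\varphi(t,u) > 0$.
\end{lemma}

\pf Set $h = \lfloor n/2 \rfloor$ and $s_i = t_i+u_i$. For $i<j$, put $k = n+1-j$. The four terms of $\varphi$ with indices $\{i,j\}$ vanish if $k \leqslant i$, by (i). If $k > i$, their sum is
$$\kappa(i,k) = \min(t_i - u_k,1) + \min(u_i - t_k,1).$$
Therefore
$$\varphi = \sum_{i<k,\ i+k \leqslant n} \kappa(i,k) - \sum_{i \leqslant h} (s_i-1)^+.$$

Set $g_d = \kappa(d,d+1)$ and $G_d = s_d - s_{d+1} \geqslant 0$. We have $\kappa(i,k) \geqslant g_d$ whenever $i \leqslant d < k$. Let $P \geqslant Q$ be the two numbers in (ii). Then $G_d = P+Q$, $g_d = Q + \min(P,1)$ and $P - Q \leqslant 2$. Hence $G_d \leqslant 2g_d$, with equality only if $G_d = 0$ or $t_d - u_d = t_{d+1}-u_{d+1} = \pm 1$.

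If $n$ is even, (ii) for $d = h$ says that $s_h \leqslant 1$; set $\gamma = 0$. If $n$ is odd, then $t_{h+1} = u_{h+1} = 0$, so for $d = h$ we have $P \leqslant Q + 1 \leqslant 2$ and $s_h - 1 \leqslant g_h$; set $\gamma = g_h$. In both cases
$$\sum_{i \leqslant h} (s_i-1)^+ \leqslant \sum_{d<h} d\,G_d + h\gamma.$$
To each $d<h$ attach the $2d$ pairs $i<k$ with $i+k \in \{2d+1,2d+2\}$. If $n$ is odd, attach to $d = h$ the $h$ pairs with $i+k = n$. A pair attached to $d$ satisfies $i \leqslant d < k$, so
$$\varphi \geqslant \sum_{d<h} d\,(2g_d - G_d) \geqslant 0.$$

Suppose that $\varphi = 0$. If $n = 3$, then (iii) gives $\varphi = s_1 - (s_1-1)^+$, so $s_1 = 0$ and $t = u = 0$. Let $n \geqslant 4$. We have $G_d = 2g_d$ for $d<h$, and $\kappa(i,k) = g_d$ for every pair attached to $d$. The pairs $(1,2d+2)$, and $(1,n-1)$ if $n$ is odd, show that $g_1,\dots,g_{h-1}$ have a common value $g$, and that $g_h \leqslant g$, with equality if $n$ is odd. If $g = 0$, then $G_d = 0$ for $d \leqslant h$, and $t = u = 0$.

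So $g>0$. Exchanging $t$ and $u$ if necessary, we have $t_i = u_i+1$ for all $i \leqslant h$. Then $t_d - t_{d+1} = g$ for $d<h$, and $t_h \geqslant 1$; in particular $t_2 > t_3$. Now
$$t_1 - t_2 = g = \kappa(1,3) = \min(t_1-t_3,2)$$
forces $g = 2$, so $t_1 = 2(h-1)+t_h$. If $n$ is even, this is at least $n-1$. If $n$ is odd, then $g_h = 2$ gives $u_h \geqslant 1$ and $t_h \geqslant 2$, and again $t_1 \geqslant n-1$. This contradicts (iii).

\section{Polynomials with squarefree discriminant}\label{sieve}

Fix integers $n \geqslant 2$ and $D \geqslant 1$. For $a = (a_1,\dots,a_{n-1},c)$, set
$$f_a(Y) = Y^n + a_1Y^{n-1} + \dots + a_{n-1}Y + Dc^2,$$
and let $\Delta(a)$ be the discriminant of $f_a$.

\begin{notation} Let $\mathcal B \subset \R^n$ be a compact box with non-empty interior, on which $c>0$ and $f_a$ has $n$ distinct negative roots. For large $H$, let $\mathcal B(H)$ be the set of $a \in \Z^n$ such that $(a_1/H^2,\dots,a_{n-1}/H^{2n-2},c/H^n) \in \mathcal B$. Implied constants never depend on $H$ or $a$.
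\end{notation}

The set $\mathcal B(H)$ has $\asymp H^{n^2}$ elements, and all its sides have length $\gg H^2$. For $a \in \mathcal B(H)$, the roots $y_\sigma$ of $f_a$ and their differences have absolute value $\asymp H^2$. Hence $|f_a'(y_\sigma)| \asymp H^{2n-2}$, and for every real polynomial $g = \sum_{i<n} g_iY^i$ we have
\begin{equation}\label{vandermonde}
\max_\sigma |g(y_\sigma)| \asymp \max_i |g_i| H^{2i}.
\end{equation}

Call $a$ {\it generic} if the Galois group of $f_a(Z^2)$ contains the group $W(D_n)$ of signed permutations with an even number of sign changes. This holds when the coordinates of $a$ are indeterminates. By Hilbert's irreducibility theorem the other $a$ form a thin set. Such a set misses a positive proportion of the residue classes modulo infinitely many primes \cite[\S 9.2, \S 13.2]{Se}, so it has $o(H^{n^2})$ points in $\mathcal B(H)$.

Let $\Sigma$ be the finite set of the primes $p$ that divide $2D$ or for which $\Delta$ vanishes at every point of ${\bf F}_p^n$.

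\begin{prop}\label{squarefree} For each $p \in \Sigma$, let $W_p \subset \Z_p^n$ be a non-empty open set. Let $\mathcal F(H)$ be the set of generic $a \in \mathcal B(H)$ such that $a \in W_p$ for $p \in \Sigma$ and $p^2 \nmid \Delta(a)$ for $p \notin \Sigma$. Then $|\mathcal F(H)| \gg H^{n^2}$.
\end{prop}

Let $\mathcal Z$ be the locus where $f_a$ has a triple root, two multiple roots, or a multiple root at $0$. It has codimension $2$. Say that a prime $p \notin \Sigma$ is {\it weak} for $a$ if $p^2 \mid \Delta(a)$ and the reduction of $a$ modulo $p$ is not in $\mathcal Z$. In that case Hensel's lemma gives
\begin{equation}\label{weak}
f_a = \big((Y-r)^2 - p^2e\big) f_1 \quad {\rm in}\ \Z_p[Y],
\end{equation}
where $e \in \Z_p$, and $r$ and $f_1(r)$ are units.

\begin{lemma}\label{tail} The number of generic $a \in \mathcal B(H)$ with a weak prime $p>H$ is $o(H^{n^2})$.
\end{lemma}

\pf If $n = 2$, then $\Delta = a_1^2 - 4Dc^2$, so $p \ll H^2$, and $p \nmid c$. For given $p$ and $c$ there are $O(1)$ choices of $a_1$. The total is $O(H^4/\log H)$. From now on $n \geqslant 3$.

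\medskip
{\it Step 1. Two lattices.} Let $a$ and $p$ be as in the statement. Write $f = f_a$ and $F = \Q[Y]/(f)$; let $y$ be the class of $Y$, and set $R = \Z[y]$. Consider the forms
$$b_1(v,w) = \Tr_{F/\Q}(vw/f'(y)), \qquad b_2(v,w) = b_1(yv,w).$$
By Euler's formula, $b_1(1,v)$ is the coefficient of $y^{n-1}$ in $v$, and $R$ is unimodular for $b_1$. Set
$$w_0 = -Dc/y = (y^{n-1} + \dots + a_{n-1})/c, \qquad J = R + \Z w_0.$$
Then $J$ is an $R$-module with $yJ \subset R$ and $[J:R] = c$. As $b_2(w_0,w_0) = -D$, the form $b_2$ is integral on $J$, with determinant $\pm D$.

By (\ref{weak}) we have $R_p = R_0 \times R_1$, where $R_0 = \Z_p[\pi]$, $\pi = y-r$ and $\pi^2 = p^2e$. Since $y$ is a unit in $R_0$, the corresponding component of $J_p$ is also $R_0$. The $R_0$-module $N = \Z_p\, p + \Z_p\, \pi/p$ has the same volume as $R_0$, and $N \cdot N \subset R_0$. Replace the component $R_0$ by $N$, both in $R$ and in $J$. We obtain $R$-modules $L_1$, $L_2$ with $yL_2 \subset L_1 \subset L_2$, such that $(L_1,b_1)$ and $(L_2,b_2)$ are lattices of determinants $\pm 1$ and $\pm D$.

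Let $\iota : L_1 \to L_2$ be the inclusion. Its adjoint $\iota^* : L_2 \to L_1$ is multiplication by $y$. The norms given by
$$\|v\|_1^2 = \sum_\sigma \frac{\sigma(v)^2}{|f'(y_\sigma)|}, \qquad \|v\|_2^2 = \sum_\sigma \frac{|y_\sigma|\,\sigma(v)^2}{|f'(y_\sigma)|}$$
are majorants of $b_1$ and $b_2$. We claim:

\medskip
(A) $\iota$ and $\iota^*$ have operator norms $\ll H$, and the characteristic polynomial of $\iota^*\iota$ is irreducible.

(B) $\|v\|_i \gg H^{2-n}$ for every non-zero $v \in L_i$, for $i = 1,2$.

(C) Some non-zero $v \in L_1 \otimes \Q$ satisfies $b_1(v,(\iota^*\iota)^kv) = 0$ for $0 \leqslant k \leqslant n-2$.

\medskip
Property (A) is clear, the polynomial being $f$. For (C) take $v = 1$. For (B), set $\xi = v^2$ if $i = 1$ and $\xi = yv^2$ if $i = 2$, so that $\|v\|_i^2 \asymp H^{2-2n}\max|\sigma(\xi)|$. We have $b_1(\xi,R) = b_i(v,Rv) \subset \Z$, hence $\xi \in R$. If $\xi \notin \Z$, then $\max |\sigma(\xi)| \gg H^2$ by (\ref{vandermonde}). Suppose that $\xi \in \Z$. If $i = 2$, then an automorphism fixing all the $y_\sigma$ changes the signs of all the $\sqrt{y_\sigma}$ or of none; this is impossible for generic $a$, as $n \geqslant 3$. So $i = 1$. Since $F$ has no quadratic subfield, $v$ lies in $\Q \cap L_1 \subset p\Z$, and $\xi \geqslant p^2 > H^2$. This proves (B).

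\medskip
{\it Step 2. Averaging.} There are finitely many possibilities for the isometry classes of $L_1$ and $L_2$, and we fix them. Set $O = {\rm O}(L_1 \otimes \R) \times {\rm O}(L_2 \otimes \R)$ and $\Gamma = {\rm O}(L_1) \times {\rm O}(L_2)$. Fix a pair of majorants $|\cdot|$. Every pair of majorants is of the form $v \mapsto |g^{-1}v|$ with $g \in O$. Let $\nu(g)$ be the number of maps $\iota : L_1 \to L_2$ that satisfy (A), (B) and (C) for these norms, with slightly weaker constants.

The map obtained from $a$ is counted in $\nu(g)$ for all $g$ in a translate of a fixed neighbourhood of $1$. Its stabilizer in $\Gamma$ is $\{\pm 1\}$, and distinct $a$ give distinct $\Gamma$-orbits. By unfolding, the number of $a$ is therefore $\ll \int_{\Gamma \backslash O} \nu(g)\,dg$.

The quotient $\Gamma \backslash O$ is covered by finitely many rational translates of a Siegel set \cite[\S 13]{Bo}. Cut the torus coordinates of each into dyadic intervals. On each piece there are shapes $t$, $u$ and bases $(e_i)$ of $L_1 \otimes \Q$ and $(e_i')$ of $L_2 \otimes \Q$, taken from a fixed finite list, such that
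$$\Big\|\sum v_ie_i\Big\|_1 \asymp \max |v_i|H^{-t_i}, \qquad \Big\|\sum v_ie'_i\Big\|_2 \asymp \max |v_i|H^{-u_i}.$$
Since $\varrho$ is the sum of the positive roots, the piece has measure $\ll H^{-\varrho(t)-\varrho(u)}$.

In these bases the matrices of $\iota$ and $\iota^*$ have bounded denominators. By (A), the coefficient of $e_j'$ in $\iota(e_i)$ is $\ll H^{1-t_i+u_j}$, and that of $e_j$ in $\iota^*(e_i')$ is $\ll H^{1-u_i+t_j}$. We have
$$\sum_{i,j} (1-t_i+u_j)^+ = n^2 + \sum_{i,j}(t_i+u_j-1)^+,$$
so the piece contributes $\ll H^{n^2 - \varphi(t,u)}$ to the integral.

If $\nu$ does not vanish on the piece, then the conditions of Lemma \ref{shapes} hold up to $O(1/\log H)$. Indeed, (iii) follows from (B). If $t_i - u_i$ exceeded $1$ by more than this error, then $\iota$ would map $e_1,\dots,e_i$ into the span of $e'_1,\dots,e'_{i-1}$. But $\iota$ is injective, and so is $\iota^*$; this gives (i). If (ii) failed for some $d$, the span of $e_1,\dots,e_d$ would be stable by $\iota^*\iota$, contrary to (A).

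Hence only $(\log H)^{O(1)}$ pieces matter. Fix $\eta>0$ with $(1+2\eta)(n^2-1/2)<n^2$. By Lemma \ref{shapes} and compactness, there is $\delta>0$ such that, for large $H$, each piece with $\max(t_1,u_1) \geqslant \eta$ contributes $\ll H^{n^2-\delta}$.

\medskip
{\it Step 3. The remaining pieces.} On these, the entries of $\iota$ are $\ll H^{1+2\eta}$. We show that (C) defines a thin set. Work over $\overline \Q$, on the open set where $\iota^*\iota$ has distinct non-zero eigenvalues $y_\sigma$, and let $f$ be its characteristic polynomial. In an orthonormal eigenbasis, the equations in (C) say that $v_\sigma^2$ is proportional to $1/f'(y_\sigma)$. They have $2^{n-1}$ projective solutions, all with non-zero coordinates, and these form a finite cover of the open set.

The connected group ${\rm SO}(b_1) \times {\rm SO}(b_2)$ acts on this cover and preserves each irreducible component. Consider the element that changes the signs of two eigenvectors and of their images by $\iota$. It fixes $\iota$, and as $n \geqslant 3$ it moves every point above $\iota$. So no component has degree $1$, and the set is thin. By Cohen's theorem \cite[\S 13.1]{Se}, a thin subset of $\Z^m$ has $O(B^{m-1/2}\log B)$ points of size at most $B$. Thus $\nu \ll H^{(1+2\eta)(n^2-1/2)}\log H$ on the remaining pieces, and the lemma follows.

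\medskip
\noindent
{\bf Proof of Proposition \ref{squarefree}.} There are $O(p^{n-1})$ classes modulo $p$ with $\Delta \equiv 0$, and $O(p^{n-2})$ of them lie in $\mathcal Z$. For a class outside $\mathcal Z$, let $r_0$ be an integer lifting the double root. If $p$ is weak, then $f_a(r_0) \equiv 0 \pmod {p^2}$ by (\ref{weak}), and this determines $a_{n-1}$ modulo $p^2$ from the other coordinates. So the condition $p^2 \mid \Delta$ has density $O(p^{-2})$, and for $p \notin \Sigma$ its density is $<1$.

It follows that the conditions at the primes $p \leqslant P$ hold with a density that is bounded below independently of $P$. The number of $a$ with a weak prime $P < p \leqslant H$ is $O(H^{n^2}/P)$, since the sides of $\mathcal B(H)$ are $\gg p^2$. Larger weak primes are handled by Lemma \ref{tail}. Finally, by Ekedahl's sieve (\cite[Lemma 5.1]{P}, \cite[\S 3]{Bh}), the upper density of the $a$ that reduce into $\mathcal Z$ modulo some prime $p>P$ tends to $0$ as $P \to \infty$. It remains to take $P$ large enough.

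\section{$O_E$-lattices in a given genus}\label{genus}

In this section and the next two, $L$ is an admissible lattice of rank $2n \geqslant 4$ and signature $(2r,2s)$. Set $D = \det(L)$, $V = L \otimes \Q$ and $V_\R = L \otimes \R$. Let $\mathfrak g$ be the Lie algebra of skew endomorphisms of $V_\R$.

Let $x_0 \in \mathfrak g$ have $2n$ distinct purely imaginary eigenvalues; such elements exist because of the signature. It splits $V_\R$ into $n$ orthogonal definite planes. Let $|\cdot|$ be the Euclidean norm obtained by changing the sign of $q$ on the negative ones. Let $\Omega_0$ be a compact neighbourhood of $x_0$ in $\mathfrak g$.

\medskip
We now choose the data of \S \ref{sieve}. Take $\mathcal B$ so small that, for $a \in \mathcal B$, the polynomial $f_a(Z^2)$ is the characteristic polynomial of an element of $\Omega_0$ preserving the $n$ planes. For each $a \in \mathcal B(H)$ we then have an element $x_a \in H\Omega_0$ that preserves these planes and has characteristic polynomial $f_a(Z^2)$.

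For $p \in \Sigma$, Theorem \ref{local theorem} gives $L_p \simeq (O_{E_p},\alpha_p)$ for some $\Q_p$-algebra $E_p$. Choose a generator $z_p \in O_{E_p}$ of $E_p$ with $\overline z_p = -z_p$. Its norm is $D$ times a square. After multiplying $z_p$ by a power of $p$, its characteristic polynomial is $f_a(Z^2)$ for a point $a$ of $\Z_p^n$. By Krasner's lemma this point has a neighbourhood $W_p$ on which the valuation of $\Delta$ is constant and $\Q_p[Z]/(f_a(Z^2)) \simeq E_p$ as algebras with involution.

\begin{notation} For $a \in \mathcal F(H)$, set $E = \Q[Z]/(f_a(Z^2))$, let $z$ be the class of $Z$, and put $y = z^2$ and $F = \Q(y)$. Then $E$ is a CM field with maximal totally real subfield $F$.
\end{notation}

The index of $\Z[y]$ in $O_F$ is bounded, and $E/F$ is unramified at the finite places not above $\Sigma$. To see the second point, let $w$ be a place above $p \notin \Sigma$ with $w(y)>0$. Then $p \mid c$, and $0$ is a simple root of $f_a$ modulo $p$, since otherwise $p^2 \mid \Delta(a)$. So $F_w = \Q_p$ and $w(y) = w(Dc^2)$ is even. Hence the absolute discriminants satisfy
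\begin{equation}\label{disc}
d_F \asymp H^{2n(n-1)}, \qquad d_E \asymp d_F^2.
\end{equation}

Say that an $O_E$-lattice $(I,\alpha)$ is {\it adapted} if it is in the genus of $L$ and some isometry $I \otimes \R \to V_\R$ carries $z$ to $x_a$. Under such an isometry, $|v|^2 = 2\sum_\sigma |\sigma(\alpha v \overline v)|$, where $\sigma$ runs over the embeddings of $F$.

\begin{lemma}\label{one} For every $a \in \mathcal F(H)$ there is an adapted $O_E$-lattice.
\end{lemma}

\pf For each place $v$ of $\Q$ we choose $\alpha_v \in (F \otimes \Q_v)^{\times}$. For $p \in \Sigma$ this has been done. Let $\alpha_\infty$ describe $V_\R$, on which $z$ acts by $x_a$. For $p \notin \Sigma$, set $\alpha_p = 1/f_a'(y)$. Then $(O_E \otimes \Z_p,\alpha_p)$ is unimodular of determinant $D$ modulo squares, and so it is isometric to $L_p$.

The Hasse invariants at $v$ of the trace forms defined by $\alpha_v$ and by $1$ differ by the product of the Hilbert symbols $(\alpha_v,y)_w$ for $w \mid v$; see \cite[Theorem 4.3]{BCM}. The first form is $V \otimes \Q_v$, and the second is also defined over $\Q$. By reciprocity, the product of all these symbols is $1$. Hence there is $\alpha \in F^{\times}$ with $(\alpha,y)_w = (\alpha_v,y)_w$ for every place $w$ of $F$ \cite[71:19]{OM}. Write $\alpha_v = \alpha e_v \overline e_v$, with $e_p$ a unit for almost all $p$. Let $I$ be the fractional ideal with local generators $e_p$. Then $(I,\alpha)$ is adapted.

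\begin{prop}\label{many} Let $0<\epsilon<1$. For $H$ large and $a \in \mathcal F(H)$, there are at least $H^{n(n-1)-\epsilon}$ isomorphism classes of adapted $O_E$-lattices in which every non-zero vector satisfies $|v| \geqslant H^{-\epsilon}$.
\end{prop}

\pf Let $(I,\alpha)$ be adapted. For every fractional ideal $\mathfrak a$, the $O_E$-lattice $(I',\alpha)$ with $I' = \mathfrak a \overline{\mathfrak a}^{-1} I$ is everywhere locally isomorphic to $(I,\alpha)$, so it is adapted. The number of ideal classes of the $I'$ is the class number $h_E$ divided by the number of classes fixed by conjugation. The latter is $\ll h_F$ by the ambiguous class number formula, because boundedly many places ramify in $E/F$. The ratio of the regulators of $E$ and $F$ is at most $2^{n-1}$. The Brauer--Siegel theorem and (\ref{disc}) thus give at least $H^{n(n-1)-\epsilon/2}$ classes for large $H$.

Suppose that $I'$ contains $v \neq 0$ with $|v|<H^{-\epsilon}$, and set $\beta = \alpha v \overline v$. The ideal $\mathfrak c = \alpha I' \overline{I'} = \alpha I \overline I$ is contained in $D_E^{-1}$. Hence $Nf_a'(y)\beta \in \Z[y]$ for an integer $N \geqslant 1$ independent of $a$. The conjugates of this element are $\ll H^{2n-2-2\epsilon}$, so by (\ref{vandermonde}) its coefficient of $y^i$ is $\ll H^{2(n-1-i)-2\epsilon}$. There are therefore $O(H^{n(n-1)-2\epsilon})$ possibilities for $\beta$.

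Now $(I',\alpha) \simeq (\mathfrak b^{-1},\beta)$, where $\mathfrak b = vI'^{-1}$ is an integral ideal with $\mathfrak b \overline{\mathfrak b} = \beta \mathfrak c^{-1}$. The norm of $\mathfrak c^{-1}$ is $d_E/D$, so that of $\beta \mathfrak c^{-1}$ is $H^{O(1)}$. By the divisor bound there are $O(H^{\epsilon})$ choices of $\mathfrak b$ for each $\beta$. Thus only $O(H^{n(n-1)-\epsilon})$ of our classes contain a short vector.

\section{Neighbours}\label{neighbours}

Let $\mathcal Y$ be the set of lattices of full rank in $V_\R$ that belong to the genus of $L$. It is a finite union of open orbits of ${\rm O}(V_\R)$, one for each isometry class in the genus. With $G = {\rm SO}(V)$ and $K = \prod_p {\rm SO}(L_p)$, we have $\mathcal Y = G(\Q) \backslash G(\A)/K$. Let $\mu$ be the finite measure on $\mathcal Y$ given by a Haar measure of $G(\A)$.

\begin{defn} Let $\ell \notin \Sigma$ be a prime, let $M \in \mathcal Y$, and let $\lambda$ be an isotropic line of $M/\ell M$. Write $M_\ell = (\Z_\ell e + \Z_\ell e') \oplus M'$, where $(e,e')$ is a hyperbolic pair and $e$ reduces into $\lambda$. The {\it neighbour} $M[\lambda] \in \mathcal Y$ is obtained by replacing $e$ and $e'$ by $e/\ell$ and $\ell e'$; it depends only on $\lambda$. For a function $\psi$ on $\mathcal Y$, let $\mathsf T_\ell \psi(M)$ be the average of the $\psi(M[\lambda])$.
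\end{defn}

The next statement is a form of the equidistribution of Hecke points; compare \cite{GMO}, and \cite{Ch} for definite lattices.

\begin{prop}\label{Hecke} Let $\mathcal U \subset \mathcal Y$ be a non-empty open set. There are constants $c_0,\delta>0$, a finite partition of $\mathcal Y$ into open sets $\mathcal Y_\gamma$, and for each $\gamma$ an invertible residue class $\mathcal P_\gamma$, such that for the primes $\ell \in \mathcal P_\gamma$ we have
$$\mu\{M \in \mathcal Y_\gamma \mid \mathsf T_\ell 1_{\mathcal U}(M)<c_0\} \ll \ell^{-\delta}.$$
\end{prop}

\pf Let $G'$ be the image of ${\rm Spin}(V)(\A)$ in $G(\A)$, and set $C = G(\A)/G(\Q)G'K$. Let the $\mathcal Y_\gamma$ be the fibres of $\mathcal Y \to C$. The operator $\mathsf T_\ell$ is the normalized Hecke operator of $\tau_\ell = {\rm diag}(\ell^{-1},1,\dots,1,\ell) \in G(\Q_\ell)$, an element of spinor norm $\ell$.

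The spinor norm embeds $G(\A)/G'$ in the id\`eles modulo squares. The spinor norms of $K$ include $\Z_p^{\times}$ for $p \notin \Sigma$. Those of $G(\Q)$ are the rational numbers that are spinor norms over $\R$ \cite[101:8]{OM}. So every element of $C$ is represented by a family of units $(u_p)_{p \in \Sigma}$. In particular $C$ is finite, and each of its elements is the class of $\tau_\ell$ for all primes $\ell$ in a suitable invertible residue class modulo $4\prod_{p \in \Sigma} p$.

On the functions that factor through $C$, the operator $\mathsf T_\ell$ is translation by $\tau_\ell$. On their orthogonal complement in $L^2(\mathcal Y)$, its norm is $\ll \ell^{-\delta}$ for some $\delta>0$. Indeed, by strong approximation, this complement lies in a representation of $G(\Q_\ell)$ with no non-zero vector fixed by ${\rm Spin}(V)(\Q_\ell)$. If $n \geqslant 3$, the group $G$ is almost simple of rank $\geqslant 2$ over $\Q_\ell$, and Oh's theorem \cite[Theorem 1.1]{Oh} bounds the spherical matrix coefficients of such a representation at $\tau_\ell$ by $O(\ell^{-1/2})$. If $n = 2$, then ${\rm Spin}(V)$ is the norm one group of a quaternion algebra over the quadratic algebra $\Q[\sqrt D]$. The Jacquet--Langlands correspondence \cite{JL} and the estimate of Gelbart and Jacquet \cite{GJ} then give $O(\ell^{-1/4})$.

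Choose $\gamma_0$ such that the mean of $1_{\mathcal U}$ on $\mathcal Y_{\gamma_0}$ is positive, and call this mean $2c_0$. Choose $\mathcal P_\gamma$ so that $\gamma\tau_\ell = \gamma_0$ for $\ell \in \mathcal P_\gamma$. On $\mathcal Y_\gamma$, the function $\mathsf T_\ell 1_{\mathcal U} - 2c_0$ has $L^2$-norm $\ll \ell^{-\delta}$, and Chebyshev's inequality concludes the proof.

\begin{lemma}\label{eigenline} Let $M \in \mathcal Y$, and let $x \in \mathfrak g$ preserve $M$. Suppose that $\Q[x]$ is a field whose ring of integers preserves $M$. Let $\lambda \subset M/\ell M$ be the eigenline of a simple non-zero eigenvalue of $x$ modulo $\ell$. Then $\lambda$ is isotropic, and the ring of integers of $\Q[x]$ preserves $M[\lambda]$.
\end{lemma}

\pf The opposite eigenvalue is simple too. By Hensel's lemma, $M_\ell = (\Z_\ell e + \Z_\ell e') \oplus M'$, where $e$ and $e'$ are eigenvectors for the two lifted eigenvalues and $M'$ corresponds to the remaining factor of the characteristic polynomial. As $x$ is skew, we can take $(e,e')$ to be a hyperbolic pair. Every endomorphism of $M_\ell$ commuting with $x$ preserves $\Z_\ell e$, $\Z_\ell e'$ and $M'$, hence also $M[\lambda]_\ell$.

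\begin{lemma}\label{proportion} Let $\ell \geqslant 4n$, and let $\mathcal L$ be a set containing a proportion at least $c_0$ of the isotropic lines of $M/\ell M$. Then a proportion at least $c_0/4n$ of the skew endomorphisms of $M/\ell M$ have a simple non-zero eigenvalue whose eigenline is in $\mathcal L$.
\end{lemma}

\pf The skew endomorphisms preserving an isotropic line $\lambda$ form a subspace of codimension $2n-2$. On this subspace, the eigenvalue on $\lambda$ and the induced endomorphism of $\lambda^{\perp}/\lambda$ vary independently. The eigenvalue is simple and non-zero unless it is $0$ or an eigenvalue on $\lambda^{\perp}/\lambda$, which excludes at most $2n-1$ values. So each line accounts for a proportion at least $\ell^{2-2n}/2$. There are at least $\ell^{2n-2}$ isotropic lines, and each endomorphism is counted at most $2n$ times.

\section{The local-global principle}\label{principle}

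Let $L$, $x_0$ and $\mathcal Y$ be as in the last two sections.

\begin{theo}\label{main} Let $\Omega$ be a neighbourhood of $x_0$ in $\mathfrak g$, and let $\mathcal U_1,\dots,\mathcal U_k$ be non-empty open subsets of $\mathcal Y$. There are infinitely many CM fields $E$ of degree $2n$ with the following property: for each $i$, there exist $M \in \mathcal U_i$ and $x \in \R_{>0}\Omega$ such that $\Q[x] \simeq E$ and the ring of integers of $\Q[x]$ preserves $M$, making it an $O_E$-lattice.
\end{theo}

\pf We may assume that $\Omega$ is bounded. Choose $\Omega_0$, and a compact neighbourhood $B$ of $1$ in ${\rm O}(V_\R)$, such that every $g \in B$ satisfies $g\Omega_0g^{-1} \subset \Omega$ and changes lengths by a factor at most $2$. Form $\mathcal F(H)$ as in \S \ref{genus}.

For $a \in \mathcal F(H)$, call $(M,x) \in \mathcal Y \times H\Omega$ an {\it $a$-pair} if $x$ has characteristic polynomial $f_a(Z^2)$ and the ring of integers of $\Q[x]$ preserves $M$. Since $x$ is skew, $M$ is then an $O_E$-lattice. Let $\mathcal U$ be one of the $\mathcal U_i$, and let $\mathcal E$ be the set of $a \in \mathcal F(H)$ for which no $a$-pair has $M \in \mathcal U$. We shall prove that
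\begin{equation}\label{exceptional}
|\mathcal E| = o(H^{n^2}).
\end{equation}
By Proposition \ref{squarefree}, for every large $H$ some $a \in \mathcal F(H)$ then lies outside the $k$ exceptional sets. By (\ref{disc}), the resulting fields are infinite in number.

\medskip
Let $\epsilon>0$ be small. Let $\mathcal Y'$ be the set of $M \in \mathcal Y$ whose non-zero vectors have length at least $H^{-\epsilon}/2$. Let $N(M)$ be the number of $x$ such that $(M,x)$ is an $a$-pair for some $a \in \mathcal E$. We estimate
$$\mathcal I = \int_{\mathcal Y'} N(M)\,d\mu(M)$$
from both sides.

\medskip
{\it Lower bound.} Let $a \in \mathcal E$. Each class in Proposition \ref{many} gives an $a$-pair $(M,x_a)$. For every $g \in B$, the pair $(gM,gx_ag^{-1})$ is an $a$-pair with $gM \in \mathcal Y'$. Different $a$, and different classes for the same $a$, give different ${\rm O}(V_\R)$-orbits of pairs. The stabilizer of a pair is the group of roots of unity of $E$, whose order is bounded. By unfolding, each class contributes $\gg 1$ to the integral, and so
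\begin{equation}\label{lower}
\mathcal I \gg |\mathcal E|\, H^{n(n-1)-\epsilon}.
\end{equation}

\medskip
{\it Upper bound.} Set $m = \dim \mathfrak g = n^2 + n(n-1)$. For $M \in \mathcal Y'$, let $\mathfrak g(M) \simeq \Z^m$ be the set of elements of $\mathfrak g$ preserving $M$. The covolume of $M$ is fixed, so by Minkowski's theorem $M$ has a basis of vectors of length $\ll H^{2n\epsilon}$. Hence the non-zero elements of $\mathfrak g(M)$ have norm $\gg H^{-(2n+1)\epsilon}$. In a reduced basis of $\mathfrak g(M)$, the elements of $H\Omega$ therefore have coordinates $\ll H_1 = H^{1+(2n+1)\epsilon}$. In particular $N(M) \ll H_1^m$.

Take $c_0$, $\delta$, $\mathcal Y_\gamma$ and $\mathcal P_\gamma$ from Proposition \ref{Hecke}; they do not depend on $\epsilon$. Consider the $\gg H^{1/2}/\log H$ primes of $\mathcal P_\gamma$ between $H^{1/4}$ and $H^{1/2}$. By Markov's inequality, for all $M \in \mathcal Y_\gamma$ outside a set of measure $\ll H^{-\delta/4}$, at least half of these primes satisfy $\mathsf T_\ell 1_{\mathcal U}(M) \geqslant c_0$.

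Let $M$ and $\ell$ be such, and let $x$ be counted in $N(M)$. Modulo $\ell$, it has no simple non-zero eigenvalue whose eigenline $\lambda$ satisfies $M[\lambda] \in \mathcal U$. Otherwise $(M[\lambda],x)$ would be an $a$-pair by Lemma \ref{eigenline}, contrary to $a \in \mathcal E$. Now $\mathfrak g(M)/\ell\mathfrak g(M)$ is the space of skew endomorphisms of $M/\ell M$. By Lemma \ref{proportion}, the elements counted in $N(M)$ omit a proportion at least $c_0/4n$ of the classes modulo $\ell$.

The large sieve \cite[\S 12.1]{Se} says that a set of points of size $\ll H_1$ in $\Z^m$, omitting a fixed positive proportion of the classes modulo each of $R$ primes $\leqslant H_1^{1/2}$, has $O(H_1^m/R)$ elements. So $N(M) \ll H_1^m H^{-1/2}\log H$ for these $M \in \mathcal Y'$. Using the trivial bound for the others, we get
\begin{equation}\label{upper}
\mathcal I \ll H^{m + (2n+1)m\epsilon}\big(H^{-\delta/4} + H^{-1/2}\log H\big).
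\end{equation}
For $\epsilon$ small enough, (\ref{lower}) and (\ref{upper}) imply (\ref{exceptional}).

\medskip
\noindent
{\bf Proof of Theorem 3.} If $E$ is a CM field, an $O_E$-lattice is a sum of definite planes over $\R$, and it is admissible by Theorem \ref{local theorem}. The converse in rank $2$ is Corollary \ref{rank two}. In rank $\geqslant 4$, apply Theorem \ref{main}, taking for the $\mathcal U_i$ the orbits of ${\rm O}(V_\R)$ in $\mathcal Y$.

\section{Picard lattices and transcendental lattices}\label{K3}

We refer to \cite{H} for the facts on $K3$ surfaces used below. Let $S \subset \Lambda$ be primitive of signature $(1,\rho-1)$, and let $T$ be its orthogonal complement. The {\it period domain} of $T$ is the set of lines $\C\omega \subset T \otimes \C$ with $q(\omega,\omega) = 0$ and $q(\omega,\overline\omega)>0$.

\begin{lemma}\label{complement} $S$ is admissible if and only if $T$ is.
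\end{lemma}

\pf The even lattices $S(-1)$ and $T$ have isomorphic discriminant quadratic forms. They therefore become isometric after adding even unimodular lattices \cite[Theorem 1.3.1]{N}, and these have even rank. At an odd prime, such a summand does not affect condition (a). At $2$, the constituent $M_0$ of an even lattice is even and stays so, hence the compartments are unchanged. Finally, changing the sign of the form preserves (a) and (b).

\begin{lemma}\label{period} Suppose that $T$ is an $O_E$-lattice for a CM field $E$, and let $\C\omega$ be a point of the period domain that is an eigenline of $E$. Then $\C\omega$ is the period of a projective $K3$ surface $X$ with $S_X = S$, $T_X = T$ and ${\rm End}_{\rm Hdg}(T_X) = O_E$.
\end{lemma}

\pf The surface exists because the period map is surjective. The vectors of $T \otimes \Q$ orthogonal to $\omega$ form a proper $E$-subspace, which must be zero. Hence $S_X = S$ and $T_X = T$, and $X$ is projective because $S$ contains a vector of positive square. The ring $O_E$ preserves $\C\omega$, $\C\overline\omega$ and their orthogonal complement, so it acts by Hodge endomorphisms. The algebra ${\rm End}_{\rm Hdg}(T \otimes \Q)$ is a field \cite{Z}, of degree at most ${\rm rank}(T)$. It is therefore equal to $E$.

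\medskip
\noindent
{\bf Proof of Theorem 1.} If $X$ has maximal complex multiplication by $O_E$, then the adjoint involution of $E$ is complex conjugation \cite{Z}, so $T_X$ is an $O_E$-lattice. By Theorem \ref{local theorem} and Lemma \ref{complement}, both $T_X$ and $S_X$ are admissible. Thus (i) implies (iii) and (ii) implies (iv). Conditions (iii) and (iv) are equivalent by Lemma \ref{complement}.

If (iv) holds, then $\rho$ is even and $T$ has signature $(2,20-\rho)$. By Theorem 3, it is an $O_E$-lattice for a CM field $E$. One of the real planes preserved by $E$ is positive, and its two complex eigenlines lie in the period domain. Lemma \ref{period} gives (i) and (ii).

\medskip
\noindent
{\bf Proof of Theorem 2.} Let $\C\omega$ be a point of the period domain. Split $T \otimes \R$ into orthogonal definite planes, the first of which is spanned by the real and imaginary parts of $\omega$. Let $x_0$ be a skew endomorphism with distinct eigenvalues that preserves these planes. Then $\C\omega$ is an eigenline of $x_0$.

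Apply Theorem \ref{main} to $L = T$, with $\Omega$ small and with $\mathcal U_1$ the set of the lattices $gT$ for $g$ close to $1$ in ${\rm O}(T \otimes \R)$. We obtain $M = gT$ and $x$. The element $g^{-1}xg$ makes $T$ an $O_E$-lattice, and a positive multiple of it is as close to $x_0$ as we wish. It thus has an eigenline close to $\C\omega$. This line is isotropic, as its eigenvalue is not zero, and so it lies in the period domain. We conclude by Lemma \ref{period}.

\begin{coro}\label{rank two K3} The Picard lattices of the $K3$ surfaces with maximal complex multiplication by a field of degree $20$ are exactly the lattices $S_0(N)$, where $N \geqslant 1$ and $S_0$ is an even lattice of rank $2$ such that $-\det(S_0)$ is $1$ or the discriminant of a real quadratic field.
\end{coro}

\pf Every even lattice $S$ of signature $(1,1)$ embeds primitively in $\Lambda$ \cite[Corollary 1.12.3]{N}. Write $S = S_0(N)$, where the binary form $q(v,v)/2$ on $S_0$ is integral and primitive. The quadratic order preserving $S$ has discriminant $-\det(S_0)$. By Corollary \ref{rank two}, $S$ is admissible if and only if this order is maximal.

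\begin{remark} In particular, the primitive forms of a non-maximal quadratic order never occur. The Picard lattices of conductor $c$ in \cite[\S 10]{B24} should thus be understood as $c$ times a form of the maximal order.
\end{remark}

\begin{coro}\label{polarized} For every $d \geqslant 1$, the surfaces with maximal complex multiplication by fields of degree $20$ are dense, for the complex topology, in the moduli space of polarized $K3$ surfaces of degree $2d$.
\end{coro}

\pf Write $\Lambda = U \oplus U \oplus \Lambda'$, with hyperbolic pairs $(e,f)$ and $(e',f')$, and let $h = e+df$ be the polarization. The vectors $v = kf + ae' + bf' + v'$, with $v' \in \Lambda'$, form a complement of $\Z h$. The determinant of $\Z h + \Z v$ is $-\delta(v)$, where
$$\delta(v) = k^2 - 2d\,(2ab + q(v',v')).$$
Let $\mathcal O$ be a non-empty open subset of the period domain of $h^{\perp}$. The set of real $v$ such that $\delta(v)>0$ and $v^{\perp}$ meets $\mathcal O$ contains a non-empty open cone.

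This cone contains an integral $v$ with $k \equiv 1 \pmod{2d}$ and $\delta(v)$ squarefree. Indeed, consider the vectors of size at most $H$ in the cone, and let $p \nmid 2d$. If $p^2 \mid \delta(v)$, then $p \ll H$, and either $p$ divides both $a$ and $b$, or one of them is determined modulo $p^2$ by the other coordinates. This leaves $O(H^{21}/p^2 + H^{20})$ vectors. The sum over $p>P$ is $O(H^{21}/P + H^{21}/\log H)$, and $\delta(f) = 1$, so we can sieve as in the proof of Proposition \ref{squarefree}.

For such a $v$, the lattice $S = \Z h + \Z v$ has odd squarefree determinant, so it is primitive and admissible. The period domain of its orthogonal complement meets $\mathcal O$, and Theorem 2 applies.

\end{document}
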